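\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\W}{\mathbin{\mathsf{W}}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\act}{\mathit{act}}
\newcommand{\Ok}{\mathit{Ok}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\step}{\exists\X_c}
\newcommand{\allc}{\forall\Box_c}

\begin{document}
\title{Provably Safe or Live?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper asks whether the safety and liveness properties of a temporal logic can be generated by finitely many inductive clauses. For liveness in LTL the answer is positive: three clauses suffice, and they yield a purely syntactic fragment. For CTL, CTL$^*$ and probabilistic CTL (PCTL) the answer is negative, even if clauses may consult an oracle for satisfiability. This settles, for definitions in their format, a problem raised by Katoen, Song and Zhang. Two classical theorems on LTL are also shown to fail in branching time. First, some safety property of CTL is not expressible in the safe fragment of CTL$^*$, and no finite set of further connectives makes that fragment complete. Secondly, some CTL formula is not a conjunction of a safe and a live formula of CTL$^*$.
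\end{abstract}

\section{Introduction}

Few distinctions in verification are used as widely as that between safety and liveness. It goes back to Lamport~\cite{Lam}, and Alpern and Schneider~\cite{AS} made it precise. Safety properties are the closed sets of behaviours, liveness properties are the dense sets, and each property is the intersection of one of each kind. For LTL this theory has a syntactic counterpart. Sistla~\cite{Sis} showed that formulas built positively from next and weak until are safe, and Chang, Manna and Pnueli~\cite{CMP} showed that they express all safety properties of LTL. Petric Mareti\'c \emph{et al.}~\cite{MDB} proved that the decomposition can be carried out within LTL. For branching time, Manolios and Trefler~\cite{MT} developed the semantic theory, and Bouajjani \emph{et al.}~\cite{BFGRS} described the regular safety properties.

A syntax matters because dedicated methods, such as model checking by finite counterexamples~\cite{KV}, are often tied to a fragment. One would like to know that nothing is lost by working in it.

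Katoen, Song and Zhang~\cite{KSZ} pursued this programme for PCTL. They define fragments by inductive clauses, some with satisfiability conditions. For liveness they propose two fragments, one aimed at soundness and one at completeness. They relate the gap to PCTL satisfiability, and remark that a sound and complete characterisation is open even for LTL and CTL. PCTL satisfiability has since been proved highly undecidable~\cite{CK}. This does not close the question, as a clause may use satisfiability as a side condition. For LTL, liveness has been described by a normal form with past operators and semantic conditions~\cite{MP}, and by a reduction to validity~\cite{MDB}. We know of no earlier answer for CTL, for either liveness or safety.

This paper shows that the programme can be completed in linear time and breaks down in branching time, before any probabilities are added. The contributions are:
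\begin{itemize}
\item The decomposition into safety and liveness fails within CTL, CTL$^*$ and qualitative PCTL (Theorem~\ref{thm:dec}).
\item The safe fragments of CTL and CTL$^*$ are incomplete. They remain so after adding all safety-preserving path modalities and finitely many arbitrary safety-preserving connectives (Theorem~\ref{thm:safe}).
\item A sound and complete fragment for liveness in LTL, without past operators or semantic side conditions (Theorem~\ref{thm:ltl}).
\item No finite set of clauses characterises liveness in CTL, CTL$^*$, qualitative PCTL or PCTL, even with satisfiability and validity conditions (Theorem~\ref{thm:live}).
\end{itemize}

The closest relative of Theorem~\ref{thm:safe} is Kuperberg's monotone first-order language of finite words that has no positive definition~\cite{Kup,KM}. We also exploit the gap between monotone and positive, with a different example that withstands all monotone path modalities. Path logics are known to be unable to evaluate Boolean expressions~\cite{Pot,BSW}, and Lemma~\ref{lem:circ} is a variant of this fact. Rabinovich and Maoz~\cite{RM} showed that CTL$^*$ has no finite basis of modalities. CTL has one, yet its safety properties have none. Theorem~\ref{thm:ltl} combines the uniform liveness of~\cite{AS} with the known synchronisation of aperiodic automata (see~\cite{Tra}).

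\paragraph{Organisation of the paper.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:sl} defines inductive characterisations and treats decomposition. Safety is the subject of Section~\ref{sec:safe}, and liveness of Sections~\ref{sec:ltl} and~\ref{sec:live}. Section~\ref{sec:concl} summarises the results and their limits. The appendix contains the proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Trees}
We fix a countably infinite supply of atomic propositions. A \emph{tree} is rooted and finitely branching, and each node is labelled by a finite set of propositions. For the probabilistic logics, each inner node also carries a distribution with full support on its children. Unspecified distributions are uniform. A tree is \emph{total} if it has no leaves. Words are trees without branching, and $T_x$ is the subtree of $T$ at node $x$.

A tree \emph{extends} a finite tree $t$, and $t$ is a \emph{prefix} of it, if it arises by attaching subtrees below leaves of $t$. A \emph{context} $K$ is a total tree with one subtree replaced by a hole, and $K[s]$ is the result of filling the hole with $s$.

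\subsection{Temporal Logics}
LTL, CTL$^*$ and PCTL~\cite{HJ} have their usual syntax and semantics, with the operators $\X,\U,\W,\Diamond,\Box$ and the constants true and false. A total tree satisfies a state formula if its root does. CTL and \emph{qualitative PCTL} (qPCTL) are given by
\[
\Phi ::= a \mid \neg\Phi \mid \Phi\wedge\Phi \mid \exists\X\Phi \mid \exists(\Phi\U\Phi) \mid \Q\Box\Phi ,
\]
where $\Q\Box\Phi$ is $\exists\Box\Phi$ in CTL and $[\Box\Phi]_{>0}$ in qPCTL. As $\exists\X$ and $\exists\U$ agree with $[\X\,\cdot]_{>0}$ and $[\cdot\U\cdot]_{>0}$, formulas without $\Q\Box$ belong to all four branching-time logics. The \emph{depth} of a formula is the nesting depth of its path quantifiers. A formula is \emph{propositional} if it is equivalent to a Boolean combination of propositions.

\section{Safety and Liveness Properties}\label{sec:sl}

\subsection{Safety and Liveness}
We use the definitions of~\cite{KSZ}, restricted to finite branching. For LTL, read ``word'' for ``tree''.

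\begin{definition}[Safety, liveness]
A formula is \emph{safe} if it holds in each total tree all of whose prefixes extend to a model. It is \emph{live} if every finite tree extends to a model.
\end{definition}

\subsection{Inductive Characterisations}
For CTL$^*$ both notions are decidable by Rabin's theorem, so a merely decidable syntax exists for trivial reasons. The question is whether there is an inductive one. A \emph{scheme} $D$ is a formula that may contain metavariables $Y_1,Y_2,\dots$ as atoms. We write $D(\bar\Phi)$ for the result of substituting formulas $\bar\Phi$ for them.

\begin{definition}[Clause]
A \emph{clause} has a conclusion ``$C\in\FF$'' and finitely many premises of the forms
\begin{center}
$D\in\FF$,\quad $D$ is propositional,\quad $D$ is satisfiable,\quad $D$ is valid,\quad $D$ is safe,
\end{center}
where $C$ and $D$ are schemes. The last four forms are \emph{side conditions}. For a set $\CC$ of clauses, $\gen\CC$ is the least set $\FF$ of formulas closed under equivalence and under all instances of the clauses.
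\end{definition}

\begin{definition}[Characterisation]
A clause is \emph{sound for liveness} if all its instances are true implications when $\FF$ is the set of live formulas. A set $\CC$ of sound clauses \emph{characterises liveness} if $\gen\CC$ contains every live formula. The same terms are used for safety.
\end{definition}

The safe and live fragments in~\cite{KSZ} have this format, with one clause for each probability bound. So has the refined clause for until suggested there.

\begin{remark}
If $\gen\CC$ is exactly the set of live formulas, then each clause is automatically sound. The same holds for a sound and complete fragment defined without closing under equivalence, if its premises on $\FF$ concern distinct metavariables: replace each live argument by an equivalent member of the fragment. Both observations apply to safety too.
\end{remark}

\subsection{Types}
Let $\Gamma$ be a finite set of formulas closed under subformulas. For CTL and qPCTL, the \emph{$\Gamma$-type} of a total tree is the set of state formulas in $\Gamma$ that it satisfies. For CTL$^*$, the \emph{profile} of a path is the set of formulas in $\Gamma$ that it satisfies, and the $\Gamma$-type of a tree is the set of profiles of the paths from its root. In all three logics there are finitely many types. Each type $a$ is defined by a formula $\chi_a$ and determines the state formulas in $\Gamma$.

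\begin{lemma}\label{lem:types}
\begin{enumerate}
\item Replacing any family of disjoint subtrees by trees of the same respective types preserves the type.
\item The type of a tree is determined by its root label and the set of types of the subtrees at the children of the root.
\end{enumerate}
\end{lemma}

Let $A(t)$ be the set of types of the total extensions of a finite tree $t$. Call $t$ \emph{settled} if $A(t')=A(t)$ for all finite extensions $t'$ of $t$. Since $A(t)$ is finite and can only shrink, every finite tree has a settled extension.

\begin{lemma}\label{lem:settled}
Let $\sigma$ be settled. Let $T'$ arise from $T$ by replacing disjoint subtrees with types in $A(\sigma)$ by trees with types in $A(\sigma)$. Then $T$ and $T'$ satisfy the same safe state formulas of $\Gamma$.
\end{lemma}

\subsection{Decomposition}
Fix $k\ge2$ and propositions $h,m,o,d,p_1,\dots,p_k$. The \emph{circuit} of a tree consists of the nodes such that neither they nor their ancestors carry $h$. We abbreviate
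\begin{align*}
\step\Phi&=\exists\X(\neg h\wedge\Phi),\qquad
\allc\Phi=\neg\exists(\neg h\U(\neg h\wedge\neg\Phi)),\\
\gamma(Y)&=o\vee(d\wedge\step Y)\vee\textstyle\bigwedge_{\ell=1}^k\step\step(p_\ell\wedge\step Y).
\end{align*}
At a circuit node, $\gamma$ reads $Y$ only at circuit nodes strictly below. A finite circuit thus has a unique subset $V$ such that $x\in V$ iff $\gamma(V)$ holds at $x$. Its members have \emph{value} 1, and the other circuit nodes have value 0.

\begin{definition}[Test circuits]\label{def:circ}
Let $u_0,u_1$ be trees with root label $\{h\}$. Write $L(t_1,\dots,t_n)$ for the tree with root label $L$ and subtrees $t_1,\dots,t_n$. Put $F_0=\emptyset(u_0)$ and $T_0=\{o\}(u_1)$. Given $F_j$ and $T_j$, put
\begin{align*}
S_a&=\emptyset\big(\{p_1\}(Z_1),\dots,\{p_k\}(Z_k)\big) &&(0\le a\le k),\\
N&=\emptyset(S_0,\dots,S_k,u_1),\\
N_a&=\emptyset(S_0,\dots,S_{a-1},S_{a+1},\dots,S_k,u_0) &&(1\le a\le k),\\
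F_{j+1}&=\{d\}(N_1,\dots,N_k,u_0),\\
T_{j+1}&=\{d\}(N_1,\dots,N_k,N,u_1),
\end{align*}
where in $S_a$ we take $Z_\ell=T_j$ if $\ell=a$, and $Z_\ell=F_j$ otherwise.
\end{definition}

By induction, the nodes of value 1 are exactly the roots of the trees $N$ and $T_j$. These are the nodes to which $u_1$ is attached.

\begin{lemma}\label{lem:circ}
Let $u_0=u_1$ be total with finitely many paths, and let all formulas in $\Gamma$ have depth less than $j$. Then $F_j$ and $T_j$ have the same $\Gamma$-type.
\end{lemma}

A formula cannot compute the values, but it can check values that are written at infinity. Put $H^\infty=\exists\X(h\wedge\exists\Diamond\forall\Box m)$.

\begin{theorem}\label{thm:dec}
In none of \emph{CTL}, \emph{CTL}$^*$ and \emph{qPCTL} is the formula
\[
\neg h\wedge H^\infty\wedge\allc\big(H^\infty\leftrightarrow\gamma(H^\infty)\big)
\]
equivalent to the conjunction of a safe and a live formula.
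\end{theorem}

\section{Safety CTL}\label{sec:safe}

The \emph{safe fragment} of CTL$^*$ consists of the state formulas built from literals and constants by $\wedge,\vee,\X,\W,\exists,\forall$. It contains the usual safe fragment of CTL.

\subsection{A Safety Property}
We let each circuit node give a \emph{hint} of its value, namely the truth value of $H=\exists\X(h\wedge\forall\Box\neg m)$. A hint 0 is confirmed by a finite prefix, whereas a hint 1 is not. With $\Ok=\allc(H\leftrightarrow\gamma(H))$, define the CTL formula
\[
\Psi_k\;=\;h\;\vee\;\exists\Box\neg h\;\vee\;
\Big(\allc\big((\gamma(H)\wedge\forall\X\,\Ok)\rightarrow H\big)\wedge\neg(\Ok\wedge H)\Big).
\]
Suppose that the circuit is finite and non-empty. Call a node \emph{wrong} if its hint differs from its value, and \emph{lowest wrong} if moreover no node strictly below it is wrong. Then $\Psi_k$ says:
\begin{itemize}
\item[(i)] every lowest wrong node has hint 1, and
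\item[(ii)] if no node is wrong, then the root has value 0.
\end{itemize}
Condition (i) compares hints with values lexicographically, from the leaves upwards. Such a comparison is monotone in the hints, although the formula is not positive in them.

\begin{lemma}\label{lem:psi}
$\Psi_k$ is safe.
\end{lemma}

\subsection{Incompleteness}
A clause is \emph{simple} if each premise has the form ``$Y\in\FF$'', ``$\neg Y\in\FF$'', ``$Y$ is propositional'' or ``$D$ is satisfiable'', where $Y$ is a metavariable. Its conclusion is arbitrary. A simple clause thus adds one connective to a fragment. The clauses for safety in~\cite{Sis,KSZ} are simple.

A \emph{marked tree} assigns to each node a \emph{mark}, the set of metavariables true there. Schemes are evaluated on marked trees in the obvious way. For a given simple clause, write $\mu\le\mu'$ if the mark $\mu'$ arises from $\mu$ without removing a $Y$ that has a premise $Y\in\FF$, without adding a $Y$ that has a premise $\neg Y\in\FF$, and without changing a $Y$ that is declared propositional.

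\begin{lemma}\label{lem:mono}
Let a simple clause with conclusion $C\in\FF$ be sound for safety, and let its premises hold for some instance when $\FF$ is the set of safe formulas. If a marked tree satisfies $C$, then it still does after any marks are increased with respect to $\le$.
\end{lemma}

\begin{theorem}\label{thm:safe}
Let $\CC$ be a set of simple clauses of \emph{CTL} or \emph{CTL}$^*$ that are sound for safety. Suppose that only finitely many of them have a conclusion of depth greater than one. Then $\Psi_k\notin\gen\CC$ for all large $k$. If all conclusions have depth at most one, then $\Psi_2\notin\gen\CC$.
\end{theorem}

\begin{corollary}\label{cor:frag}
The safe \emph{CTL} formula $\Psi_2$ has no equivalent in the safe fragment of \emph{CTL}$^*$.
\end{corollary}

One might instead try an ordinary grammar with many non-terminals. Call a set of formulas \emph{name-blind} if it is closed under replacing one occurrence of a proposition by another proposition. Every context-free grammar in which propositions enter through a terminal ``any proposition'' defines such a set.

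\begin{corollary}\label{cor:blind}
No name-blind set of safe \emph{CTL}$^*$ formulas contains a formula equivalent to $\Psi_2$.
\end{corollary}

\section{Liveness LTL}\label{sec:ltl}

Let $u$ and $v$ be finite words over $2^B$, where $B$ is a finite set of propositions and $v$ is non-empty. The \emph{lasso formula} $[u,v]$ is the conjunction of $\X^{|u|}\Box\bigwedge_{a\in B}(a\leftrightarrow\X^{|v|}a)$ with the formula that spells out the first letters $uv$. Its only model over $2^B$ is $uv^\omega$.

\begin{definition}[Liveness LTL]
The fragment $\mathrm{LTL}_{\mathit{live}}$ consists of the formulas $\psi\vee\delta$, where $\psi$ is any \emph{LTL} formula and
\[
\delta ::= \Diamond[u,v] \mid (\theta\wedge\delta_1)\vee(\neg\theta\wedge\delta_2),
\]
with $\theta$ built from literals and constants by $\wedge,\vee,\X,\W$.
\end{definition}

\begin{example}[Case distinction]
The formula $(a\wedge\Diamond\Box b)\vee(\neg a\wedge\Diamond\Box\neg b)$ is live. No single continuation serves all prefixes. Once the safe condition $a$ has been decided, a single continuation does.
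\end{example}

Every live LTL formula behaves in this way.

\begin{theorem}\label{thm:ltl}
An \emph{LTL} formula is live iff it is equivalent to a formula in $\mathrm{LTL}_{\mathit{live}}$. Moreover, the following clauses characterise liveness in \emph{LTL}:
\begin{enumerate}
\item if $Y$ is satisfiable, then $\Diamond Y\in\FF$;
\item if $Y_1\in\FF$, then $Y_1\vee Y_2\in\FF$;
\item if $Y$ is safe and $Y_1,Y_2\in\FF$, then $(Y\wedge Y_1)\vee(\neg Y\wedge Y_2)\in\FF$.
\end{enumerate}
\end{theorem}

\section{Liveness CTL and PCTL}\label{sec:live}

A finite tree may need different continuations at unboundedly many leaves. Take propositions $h,p_0,\dots,p_k$, and let $e_i=p_i\wedge\bigwedge_{j\ne i}\neg p_j$. Put $R=\exists\Diamond\forall\Box e_0$ and $E_i=\forall\Box\exists\Diamond\forall\Box e_i$ for $1\le i\le k$, and define
\[
\Lambda_k\;=\;R\;\wedge\;\forall\Box\bigwedge_{i=1}^k\Big((R\wedge e_i\wedge\exists\X\neg h)\rightarrow\forall\X(h\rightarrow E_i)\Big).
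\]
Within the region $R$, the label of a node prescribes how its $h$-children must end. The formula belongs to all four branching-time logics.

\begin{lemma}\label{lem:lambda}
$\Lambda_k$ is live.
\end{lemma}

\begin{theorem}\label{thm:live}
Let $\CC$ be a set of clauses that are sound for liveness. In each of the following cases, some $\Lambda_k$ is not in $\gen\CC$.
\begin{enumerate}
\item The logic is \emph{CTL}, \emph{CTL}$^*$ or \emph{qPCTL}, and $\CC$ is finite.
\item The logic is \emph{PCTL}, no premise has the form ``$D$ is safe'', the number of premises ``$D$ is propositional'' per clause is bounded, and only finitely many propositions occur in $\CC$.
\end{enumerate}
\end{theorem}

The first case admits every side condition, including those that suffice for LTL. The second covers any finite list of clauses in the style of~\cite{KSZ}, with freely varying probability bounds. An oracle for PCTL satisfiability therefore cannot turn such a list into a sound and complete one.

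\section{Conclusions}\label{sec:concl}

The table shows for which logics safety and liveness have finite inductive characterisations, and in which the decomposition can be expressed. A dash marks a case not treated here.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & safety (simple clauses) & liveness & decomposition\\ \hline
LTL & yes~\cite{CMP} & yes (Thm.~\ref{thm:ltl}) & yes~\cite{MDB}\\
CTL, CTL$^*$ & no (Thm.~\ref{thm:safe}) & no (Thm.~\ref{thm:live}.1) & no (Thm.~\ref{thm:dec})\\
qPCTL & -- & no (Thm.~\ref{thm:live}.1) & no (Thm.~\ref{thm:dec})\\
PCTL & -- & no (Thm.~\ref{thm:live}.2) & --\\ \hline
\end{tabular}
\end{center}
Theorems~\ref{thm:safe} and~\ref{thm:live} concern a single inductively defined class over finitely branching trees. They leave open whether a mutual induction with auxiliary classes can succeed. It is also open whether validity conditions help for safety in CTL, or safety conditions for liveness in full PCTL.

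\appendix
\section{Proofs}

\subsection*{Proof of Lemma~\ref{lem:types}}
For part 1, we show by induction on formulas that the state formulas in $\Gamma$ keep their truth values at all nodes outside the replaced subtrees. A path from such a node either avoids these subtrees, or is a finite path followed by a path from the root of one of them. Paths of the first kind are unaffected. In CTL$^*$, the profile of a path of the second kind is determined by the state formulas on the finite part and the profile of the remainder. The same remainder profiles are available before and after the replacement.

In CTL and qPCTL, a formula $\exists(\Phi_1\U\Phi_2)$ or $\Q\Box\Phi$ that is still undecided after the finite part is witnessed through that root iff it holds there. For $[\Box\Phi]_{>0}$ this uses that a countable union has positive probability iff one of its members has. The case $\exists\X$ is immediate.

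Part 2 follows in the same way from the one-step expansion laws.\qed

\subsection*{Proof of Lemma~\ref{lem:settled}}
By Lemma~\ref{lem:types} we may assume that the new subtrees extend $\sigma$. Let $n$ exceed the height of $\sigma$. Cut each new subtree at depth $n$, and extend it to a tree with the type of the old subtree. This is possible as $\sigma$ is settled. The resulting tree has the type of $T$ and agrees with $T'$ up to depth $n$. So each safe formula of $\Gamma$ that holds in $T$ holds in $T'$. The converse is symmetric.\qed

\subsection*{Proof of Lemma~\ref{lem:circ}}
All trees involved have finitely many paths, so $[\cdot]_{>0}$ coincides with $\exists$. It thus suffices to treat CTL$^*$. We use induction on $j\ge1$, with $S_a,N,N_a$ built from $F_{j-1}$ and $T_{j-1}$.

First, $N,N_1,\dots,N_k$ satisfy the same state formulas of $\Gamma$, and so do $F_j$ and $T_j$. For $j=1$ this holds because their root labels agree. For $j>1$, let $\Gamma'$ consist of the formulas in $\Gamma$ of depth less than $j-1$. Then $F_{j-1}$ and $T_{j-1}$ have the same $\Gamma'$-type. By Lemma~\ref{lem:types}.2, so have all $S_a$, then $N$ and all $N_a$, and then $F_j$ and $T_j$. The $\Gamma'$-type determines the state formulas of $\Gamma$.

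Every path of $F_j$ is also a path of $T_j$. Every further path of $T_j$ passes through $N$ into a subtree that also occurs directly below $N_1$ or $N_2$. Rerouting the path there preserves its profile.\qed

\subsection*{Proof of Theorem~\ref{thm:dec}}
Call the formula $\Phi$, and suppose $\Phi\equiv\Phi^s\wedge\Phi^l$ with $\Phi^s$ safe and $\Phi^l$ live. Let $\Gamma$ be the set of subformulas of $\Phi^s$, and let $j$ exceed its depth. Let $\sigma$ be a settled tree with root label $\{h\}$. Let $f$ and $t$ be the finite trees $F_j$ and $T_j$ for $u_0=u_1=\sigma$.

Each finite extension of $t$ extends to a model of $\Phi$. To see this, append $\{m\}^\omega$ to the leaves under the $h$-children of nodes of value 1, and $\emptyset^\omega$ to all other leaves. Then $H^\infty$ gives the value of every circuit node. As $\Phi^s$ is safe, it holds in every total extension of $t$.

In particular, $\Phi^s$ holds when $\emptyset^\omega$ is appended to all leaves of $t$. By Lemma~\ref{lem:circ} it holds in the corresponding extension of $f$. By Lemma~\ref{lem:settled} it holds in all total extensions of $f$. One of these satisfies $\Phi^l$, and hence $\Phi$. This is impossible, since the root of $f$ has value 0.\qed

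\subsection*{Proof of Lemma~\ref{lem:psi}}
Consider a finite non-empty circuit. By induction from below, $\Ok$ holds at a circuit node iff no node at or below it is wrong. If no node strictly below $x$ is wrong, then $\gamma(H)$ gives the value of $x$. So $\Psi_k$ is indeed equivalent to (i) and (ii).

We show that the conjunction of (i) and (ii) is preserved when the set $I$ of nodes with hint 1 grows to $I'\supseteq I$.
\begin{itemize}
\item Suppose that $x\in V\setminus I'$ is lowest wrong for $I'$. Then $x$ is wrong for $I$, so some $y$ at or below $x$ is lowest wrong for $I$. By (i), $y\in I\setminus V$. Hence $y\ne x$ and $y$ is wrong for $I'$, a contradiction.
\item Suppose $I'=V$. Then $I\subseteq V$, so by (i) no node is wrong for $I$. By (ii) the root has value 0.
\end{itemize}

Now let $T\not\models\Psi_k$. Its circuit is non-empty, and finite by K\H{o}nig's lemma. Choose a prefix that contains the circuit and all children of its nodes. For each circuit node with hint 0, let the prefix also contain an $m$-node at or below each of its $h$-children. Every total extension of this prefix has the same circuit, and its nodes with hint 1 are among those of $T$. By monotonicity, it violates $\Psi_k$.\qed

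\subsection*{Proof of Lemma~\ref{lem:mono}}
Let $\bar\Phi$ be an instance whose premises hold. Take fresh propositions $e,r,a_i,b_i$ and put $Z=\forall\Box\neg r$. Define $\Theta_i$ according to the constraint that $\le$ puts on $Y_i$:
\[
\Theta_i=\begin{cases}
a_i&\text{if $Y_i$ may not change,}\\
a_i\vee(b_i\wedge Z)&\text{if $Y_i$ may only be added,}\\
a_i\wedge(b_i\vee\neg Z)&\text{if $Y_i$ may only be removed,}\\
(Z\wedge b_i)\vee(\neg Z\wedge a_i)&\text{otherwise.}
\end{cases}
\]
Put $\Phi'_i=(e\wedge\Theta_i)\vee(\neg e\wedge\Phi_i)$. These formulas are safe, have safe negations, or are propositional, as the premises require. The satisfiability premises hold too, since $\bar\Phi'$ agrees with $\bar\Phi$ on trees without $e$. Hence $C(\bar\Phi')$ is safe.

Take a marked tree that satisfies $C$, together with an increased marking. Let $T$ be the underlying tree with $e$ everywhere and $r$ nowhere, in which $a_i$ and $b_i$ record $Y_i$ in the old and the new marking. Let $T^n$ be $T$ with $r$ added at all depths above $n$. In $T^n$ the formula $Z$ is false everywhere, so $\bar\Phi'$ defines the old marking and $T^n\models C(\bar\Phi')$. By safety, $T\models C(\bar\Phi')$. In $T$ the formulas $\bar\Phi'$ define the new marking.\qed

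\subsection*{Proof of Theorem~\ref{thm:safe}}
For each conclusion $C$ of depth greater than one, consider the types of marked trees with respect to the subformulas of $C$, treating metavariables as propositions. We call them \emph{$C$-types}. Let $k\ge2$ be at least the number of $C$-types for each such $C$. Suppose that $\Psi_k$ has a derivation from $\CC$. It involves finitely many derived formulas, and all of them are safe.

For a derived formula $\Theta$, write $s\sqsubseteq_\Theta s'$ if $K[s]\models\Theta$ implies $K[s']\models\Theta$ for every context $K$. This preorder is preserved by contexts. By Lemma~\ref{lem:types}, duplicating a child does not affect it.

\paragraph{Choice of the hints.}
Let $u_1=\{h\}^\omega$ and $v_n=\{h\}^n\{h,m\}^\omega$ for $n\ge1$. Infinitely many $v_n$ have the same type with respect to the subformulas of the derived formulas. Let $u_0$ be one of these. If $K[u_0]\models\Theta$, then $K[v_n]\models\Theta$ for infinitely many $n$, and so $K[u_1]\models\Theta$ by safety. Thus
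\begin{equation}\label{eq:hint}
u_0\sqsubseteq_\Theta u_1\qquad\text{for every derived }\Theta.
\end{equation}
With these $u_0,u_1$, all hints in Definition~\ref{def:circ} are correct. Hence $F_j\models\Psi_k$ and $T_j\not\models\Psi_k$ for all $j$. This contradicts the following claim.

\medskip\noindent\emph{Claim. For each derived $\Theta$ we have $F_j\sqsubseteq_\Theta T_j$ for all large $j$.}\medskip

We use induction on the derivation. Equivalence steps are trivial. So let $\Theta=C(\bar\Phi)$ be obtained from a clause. Write $s\sqsubseteq s'$ if $s\sqsubseteq_{\Theta'}s'$ for all formulas $\Theta'$ in its premises on $\FF$. Take any $j$ with $F_j\sqsubseteq T_j$. We show $F_{j+1}\sqsubseteq_\Theta T_{j+1}$.

Let $\widehat T$ be $T$ marked by the truth values of $\bar\Phi$, so that $T\models\Theta$ iff $\widehat T\models C$. The definitions of $\sqsubseteq$ and $\le$ give:
\begin{itemize}
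\item[$(*)$] Let $s\sqsubseteq s'$ have the same root label. At the hole and its ancestors, the marks of $\widehat{K[s]}$ are $\le$ those of $\widehat{K[s']}$. At the other nodes of $K$ they are equal.
\end{itemize}
Let $N_a^+$ be $N_a$ with the child $u_0$ of its root replaced by $u_1$. By~\eqref{eq:hint}, $N_a\sqsubseteq_\Theta N_a^+$. From $F_j\sqsubseteq T_j$ we get $S_0\sqsubseteq S_a$. Duplicating $S_0$ and replacing the copy by $S_a$ therefore gives $N_a^+\sqsubseteq N$ for all $a$.

\paragraph{Case 1: $C$ has depth greater than one.}
Among the $k+1$ marked trees $\widehat{S_0},\dots,\widehat{S_k}$, two have the same $C$-type, say $\widehat{S_b}$ and $\widehat{S_a}$ with $b<a$. Let $K[N_a^+]\models\Theta$. In $\widehat{K[N_a^+]}$, add $\widehat{S_a}$ as a child of the root of $N_a^+$, leaving all marks unchanged. Since $\widehat{S_b}$ is already a child, the result satisfies $C$ by Lemma~\ref{lem:types}. By $(*)$, increasing marks turns it into $\widehat{K[N]}$. Lemma~\ref{lem:mono} gives $K[N]\models\Theta$.

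Thus $N_a\sqsubseteq_\Theta N$. Starting from $F_{j+1}$, duplicate $N_a$, replace the copy by $N$, and replace the child $u_0$ of the root by $u_1$. This shows $F_{j+1}\sqsubseteq_\Theta T_{j+1}$.

\paragraph{Case 2: $C$ has depth at most one.}
Then the truth of $C$ depends only on the set of sequences of labels and marks along the paths from the root. Put
\[
G=\{d\}(N_1,\dots,N_k,N_1^+,N_2^+,u_1),\qquad
G'=\{d\}(N_1,\dots,N_k,N,N,u_1).
\]
By~\eqref{eq:hint} and duplication, $F_{j+1}\sqsubseteq_\Theta G$ and $G'\sqsubseteq_\Theta T_{j+1}$. Also $G\sqsubseteq G'$.

Let $K[G]\models\Theta$. In $\widehat{K[G]}$, give the roots of $N_1^+$ and $N_2^+$, and their ancestors, the marks they have in $\widehat{K[G']}$. By $(*)$ and Lemma~\ref{lem:mono}, $C$ still holds. The two roots now carry the mark of the root of $\widehat N$, and together they have exactly the children of $\widehat N$. So this marked tree has the same set of sequences as $\widehat{K[G']}$, whence $K[G']\models\Theta$.\qed

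\subsection*{Proof of Corollary~\ref{cor:frag}}
The safe fragment is generated by the clause ``if $Y$ is propositional, then $Y\in\FF$'' and the clauses ``if $Y_1,\dots,Y_r\in\FF$, then $C\in\FF$''. Here $C$ is $Y_1\wedge Y_2$, $Y_1\vee Y_2$, $\exists\varphi$ or $\forall\varphi$, with $\varphi$ built from the $Y_i$ by $\wedge,\vee,\X,\W$. These clauses are simple and have depth at most one.

They are also sound. For safe $\bar\Phi$, the pairs of a tree and a path satisfying $\varphi(\bar\Phi)$ are closed under limits, by induction on $\varphi$. This passes to $\forall\varphi$ because each path of a limit tree is a limit of paths, and to $\exists\varphi$ by K\H{o}nig's lemma. Theorem~\ref{thm:safe} now applies.\qed

\subsection*{Proof of Corollary~\ref{cor:blind}}
We show that each member of such a set has an equivalent in the safe fragment. Rename its propositions so that each occurs once. The result $\Phi$ is still in the set, and hence safe. Push negations inwards without duplicating subformulas, using the duals $\mathsf R$ of $\U$ and $\mathsf M$ of $\W$. Recall that $\varphi\,\mathsf R\,\psi\equiv\psi\W(\varphi\wedge\psi)$ and $\varphi\,\mathsf M\,\psi\equiv\psi\U(\varphi\wedge\psi)$.

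Take an occurrence of $\psi\U\varphi$ or $\varphi\,\mathsf M\,\psi$. On trees in which all literals of $\varphi$ hold everywhere, $\varphi$ has a constant truth value. If that value is false, then $\varphi$ is unsatisfiable by positivity, and we replace the occurrence by false.

Otherwise let $\Phi'$ arise by weakening the operator to $\W$ or $\mathsf R$. Clearly $\Phi$ implies $\Phi'$. Conversely, let $T\models\Phi'$, and obtain $T^n$ by making the literals of $\varphi$ true at all depths above $n$. No other literal of $\Phi$ is affected. The original subformula holds in $T^n$ on every path on which the weakened one holds in $T$. So $T^n\models\Phi$ for all $n$, and $T\models\Phi$ by safety.

Repeating this removes all $\U$ and $\mathsf M$. It remains to express $\mathsf R$ by $\W$, undo the renaming, and apply Corollary~\ref{cor:frag}.\qed

\subsection*{Proof of Theorem~\ref{thm:ltl}}
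The first two clauses are clearly sound. For the third, let $\theta$ be safe, let $\delta_1,\delta_2$ be live, and take a finite word $u$. If some finite extension of $u$ has no extension satisfying $\theta$, extend it to a model of $\delta_2$. Otherwise all infinite extensions of $u$ satisfy $\theta$, and we extend $u$ to a model of $\delta_1$. The clauses generate all of $\mathrm{LTL}_{\mathit{live}}$, so this fragment is sound.

For completeness we use three known facts on a finite alphabet $\Sigma$.
\begin{itemize}
\item An LTL-definable $P\subseteq\Sigma^\omega$ has finitely many residuals $u^{-1}P$, and there is an $n\ge1$ with $(ux^n)^{-1}P=(ux^{n+1})^{-1}P$ for all $u,x\in\Sigma^*$ (see~\cite{DG}).
\item If $L\subseteq\Sigma^*$ is accepted by a deterministic finite automaton in which, for some $n$, the words $x^n$ and $x^{n+1}$ act identically for all $x$, then $L\Sigma^\omega$ is LTL-definable (see~\cite{DG}).
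\item Every safe LTL formula has an equivalent built from literals and constants by $\wedge,\vee,\X,\W$~\cite{CMP}.
\end{itemize}
Let $\psi$ be live, with language $P$ over the alphabet of its propositions. Consider the deterministic automaton on the set $M$ of residuals, with initial state $P$. Let $B_1,\dots,B_r$ be its bottom strongly connected components.

Some word takes every state into a bottom component, as the states can be treated one after another. Choose such a word $s$ whose image $I=M\cdot s$ is smallest. Replacing $s$ by $s^n$, we may assume that $s$ fixes $I$ pointwise. For any word $x$, the word $xs$ maps $I$ into $I$, and onto $I$ by minimality. The $n$-th and $(n{+}1)$-th powers of this permutation agree, so it is the identity. If $p,q\in I$ and $p\cdot x=q$, then $p=p\cdot xs=q\cdot s=q$. Hence each $B_i$ contains exactly one state $q_i$ of $I$.

As $\psi$ is live, the residual $q_i$ is non-empty. Being $\omega$-regular, it contains a word $u_iv_i^\omega$. Put $\alpha_i=\Diamond[su_i,v_i]$. The run on a model of $\alpha_i$ enters some bottom component. If that component is $B_i$, then the run is in $q_i$ just before the suffix $u_iv_i^\omega$, and the word is in $P$.

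The words whose run never enters $B_i$ form a safety property. By the second and third facts, it is defined by a formula $\theta_i$ of the required shape. Put $\delta_r=\alpha_r$ and $\delta_i=(\theta_i\wedge\delta_{i+1})\vee(\neg\theta_i\wedge\alpha_i)$ for $i<r$. Every model of $\delta_1$ satisfies $\alpha_i$ and enters $B_i$, for some $i$. So $\delta_1$ implies $\psi$, and $\psi\equiv\psi\vee\delta_1$.\qed

\subsection*{Proof of Lemma~\ref{lem:lambda}}
In a finite tree, choose a path from the root to a leaf that moves to a child without $h$ whenever there is one. Append $\{p_0\}^\omega$ to that leaf. If a node on the path satisfies $e_i$ with $i\ge1$ and has a child without $h$, then its $h$-children are off the path. Append $\{p_i\}^\omega$ to all leaves of their subtrees. Append $\{p_1\}^\omega$ to the remaining leaves. Now $R$ holds exactly on the prolonged path, and $\Lambda_k$ is satisfied.\qed

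\subsection*{Proof of Theorem~\ref{thm:live}}
In case 1, the \emph{small type} of a marked tree, for a given clause, is its type with respect to the subformulas of the schemes in that clause. Let $k$ exceed the number of small types for every clause. In case 2, let $k>2^r$, where $r$ bounds the number of propositional premises. Choose $h,p_0,\dots,p_k$ outside the clauses, and write $\Lambda=\Lambda_k$. We use three facts.
\begin{itemize}
\item Every ancestor of an $R$-node is an $R$-node.
\item The formulas $R,E_1,\dots,E_k$ are pairwise exclusive.
\item $\Lambda$ implies $\exists\X\Lambda$.
\end{itemize}

Call a formula \emph{evasive} if each finite tree $t$ extends to a model of it in which $\Lambda$ fails at all nodes of $t$. Clearly $\Lambda$ is not evasive. So it suffices to show that the clauses preserve evasiveness. Fix an instance $\bar\Phi$ of a clause with conclusion $C\in\FF$. Assume that its side conditions hold and that the formulas in its premises on $\FF$ are evasive. Let $z$ be a fresh proposition.

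We define a formula $\act$ that implies $z\wedge\Lambda$, a map $\rho$ on total trees, and a finite tree $g$. The nodes satisfying $\act$ in $T$ are \emph{active}, and $\rho$ changes only their labels or the subtrees at their $h$-children. We then prove:
\begin{itemize}
\item[(A)] There are formulas $\bar\Phi^\rho$ of the logic such that $T\models D(\bar\Phi^\rho)$ iff $\rho T\models D(\bar\Phi)$, for all $T$ and all schemes $D$ of the clause.
\item[(B)] $T$ and $\rho T$ agree on each formula that a premise declares propositional or safe.
\item[(C)] If $T_x$ extends $g$ and no proper ancestor of $x$ is active, then $\Lambda$ fails at $x$ in $\rho T$.
\end{itemize}

\paragraph{These properties suffice.}
We first check the premises for the instance $\bar\Phi^\rho$. Validity conditions carry over by (A), and propositional and safety conditions by (A) and (B). A satisfiable $D(\bar\Phi)$ has a model without $z$, which $\rho$ leaves unchanged. So $D(\bar\Phi^\rho)$ is satisfiable.

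Let $D(\bar\Phi)$ be evasive and $t$ finite. Extend $t$ to a model in which $\Lambda$ fails on $t$, and erase $z$ outside $t$. No node is active, so this tree satisfies $D(\bar\Phi^\rho)$. Thus $D(\bar\Phi^\rho)$ is live. By soundness of the clause, $C(\bar\Phi^\rho)$ is live.

Now take any finite $t$. Erase $z$ from it, attach a copy of $g$ below each leaf, and extend the result to a model $T$ of $C(\bar\Phi^\rho)$. By (A), $\rho T\models C(\bar\Phi)$. By (C), $\Lambda$ fails in $\rho T$ at the roots of all these copies of $g$. As $\Lambda$ implies $\exists\X\Lambda$, it fails at all nodes of $t$. Restoring $z$ on $t$ gives the required extension. So $C(\bar\Phi)$ is evasive.

\paragraph{Construction in case 2.}
Two labels $\{p_i\}$ and $\{p_j\}$, with $i\neq j$ and $i,j\ge1$, agree on the at most $r$ formulas that are declared propositional. Let $\act$ state $z\wedge\Lambda$, and that $p_i$ is the only true proposition among those of the instance and of $\Lambda$. The map $\rho$ replaces $p_i$ by $p_j$ at every active node. The tree $g$ has root label $\{z,p_i\}$ and two leaves, labelled $\{h\}$ and $\emptyset$.

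Obtain $\bar\Phi^\rho$ by simultaneously substituting $p_i\wedge\neg\act$ for $p_i$ and $p_j\vee\act$ for $p_j$. Then (A) holds because the schemes mention neither $p_i$ nor $p_j$. Property (B) holds by the choice of $i$ and $j$.

\paragraph{Construction in case 1.}
Let $\Gamma$ consist of the subformulas of the instantiated schemes and of $E_1,\dots,E_k$. The small type of a tree is that of the tree marked by $\bar\Phi$. It is determined by the $\Gamma$-type. Let $\sigma$ be settled for $\Gamma$, with root label $\{h\}$, and put $A=A(\sigma)$.

There is an $i$ such that each extension of $\sigma$ satisfying $E_i$ shares its small type with an extension satisfying some $E_j$, $j\ne i$. Otherwise each of the $k$ indices would have a small type of its own, and there are fewer than $k$. For each type $a\in A$ that implies $E_i$, fix such an extension $s_a$: it has the small type given by $a$ and satisfies some $E_j$ with $j\neq i$.

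Put $\act=z\wedge\Lambda\wedge e_i\wedge\exists\X\neg h$. The subtrees at $h$-children of active nodes satisfy $E_i$. They contain no $R$-node, hence no active node, and so they are pairwise disjoint. The map $\rho$ replaces each of them whose type $a$ lies in $A$ by $s_a$. The tree $g$ has root label $\{z,p_i\}$, and its subtrees are $\sigma$ and a leaf labelled $\emptyset$. Property (B) follows from Lemma~\ref{lem:settled} and the fact that $\rho$ keeps the root label.

\paragraph{Property (C), in both cases.}
Take a node that satisfies $\forall\Box e_0$ in $T$ or in $\rho T$. It lies in no removed or inserted subtree, and no node at or below it is active in $T$. So $T$ and $\rho T$ have the same such nodes, and $\rho$ preserves $R$ at all retained nodes.

If $\Lambda$ holds at $x$ in $T$, then $x$ is active. In $\rho T$ it is still an $R$-node and has a child without $h$. In case 1 it satisfies $e_i$, while its $h$-child satisfies some $E_j$ with $j\ne i$. In case 2 it satisfies $e_j$, while its $h$-child satisfies $E_i$. Either way $\Lambda$ fails at $x$.

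Now let $\Lambda$ fail at $x$ in $T$. If $R$ fails at $x$, we are done. Otherwise some node $y$ at or below $x$ satisfies $R\wedge e_\ell\wedge\exists\X\neg h$ and has an $h$-child $y'$ that violates $E_\ell$. As $\Lambda$ fails at $y$, the node $y$ is not active. If $y'$ is an $R$-node, it remains one. If not, its subtree is unchanged. In both situations $y'$ violates $E_\ell$ in $\rho T$, so $\Lambda$ still fails at $x$.

\paragraph{Property (A) in case 1.}
For each state formula $\Theta\in\Gamma$ we construct $\Theta^\rho$ with $T\models\Theta^\rho$ iff $\rho T\models\Theta$. Note that $(\rho T)_x=\rho(T_x)$ for retained nodes $x$, and that $\rho$ fixes every tree violating $R$. With $\chi_A=\bigvee_{a\in A}\chi_a$, put, for any state formula $\Theta$,
\begin{align*}
\Out(\Theta)={}&\big(\neg\act\wedge\exists\X(\neg R\wedge\Theta)\big)
\vee\big(\act\wedge\exists\X(\neg h\wedge\neg R\wedge\Theta)\big)\\
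&\vee\Big(\act\wedge\exists\X\big(h\wedge\big((\neg\chi_A\wedge\Theta)\vee\textstyle\bigvee_{a:\,s_a\models\Theta}\chi_a\big)\big)\Big).
\end{align*}
This holds in $T$ iff the root of $\rho T$ has a child satisfying $\neg R\wedge\Theta$.

The translation fixes propositions and commutes with the Boolean connectives. A path leaves $R$ at most once. For $\Theta=\exists(\Theta_1\U\Theta_2)$ and $\Theta'=\Q\Box\Theta_1$ we may therefore put
\begin{align*}
(\exists\X\Theta_1)^\rho&=\exists\X(R\wedge\Theta_1^\rho)\vee\Out(\Theta_1),\\
\Theta^\rho&=(\neg R\wedge\Theta)\vee\exists\big((R\wedge\Theta_1^\rho)\U(R\wedge(\Theta_2^\rho\vee(\Theta_1^\rho\wedge\Out(\Theta))))\big),\\
(\Theta')^\rho&=(\neg R\wedge\Theta')\vee\Q\Box(R\wedge\Theta_1^\rho)
\vee\exists\big((R\wedge\Theta_1^\rho)\U(R\wedge\Theta_1^\rho\wedge\Out(\Theta'))\big).
\end{align*}

For CTL$^*$, let $\tau\subseteq\Gamma$. Let $\xi_\tau$ be the path formula that defines the profile $\tau$, and let $[\varphi\in\tau]$ be the corresponding truth constant. Define inductively
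\[
\varphi_\tau=(\neg R\wedge[\varphi\in\tau])\vee(R\wedge\varphi').
\]
For a state formula $\varphi$, take $\varphi'=\varphi^\rho$. For a Boolean connective or $\X$, obtain $\varphi'$ by applying that operator to the translations $\psi_\tau$ of its arguments $\psi$. We express $\W$ through $\U$, and for $\varphi=\psi\U\eta$ take
\[
\varphi'=(R\wedge\psi_\tau)\U\big((R\wedge\eta_\tau)\vee(\neg R\wedge[\varphi\in\tau])\big).
\]
On a path of $T$, the formula $\varphi_\tau$ gives the value that $\varphi$ has in $\rho T$ when the part outside $R$, if any, is replaced by a path with profile $\tau$. So we put
\[
(\exists\varphi)^\rho=(\neg R\wedge\exists\varphi)\vee\exists(\Box R\wedge\varphi_\emptyset)
\vee\bigvee_\tau\exists\big(\varphi_\tau\wedge\Diamond(R\wedge\X\neg R\wedge\Out(\exists\xi_\tau))\big).
\]

Finally, compare $T$ marked by $\bar\Phi^\rho$ with $\rho T$ marked by $\bar\Phi$. The retained nodes have equal marks. Inside a removed subtree of type $a$ there is no $R$-node, so $\bar\Phi^\rho$ and $\bar\Phi$ agree there. This marked subtree has the same small type as the marked tree $s_a$. By Lemma~\ref{lem:types}.1, the two marked trees satisfy the same schemes of the clause. This proves (A).\qed

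\end{document}
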